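\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{examples}[lemma]{Examples}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cd}{\operatorname{cd}}
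\newcommand{\pr}{\operatorname{pr}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{Commutator subgroups of fundamental groups of projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be the \'etale fundamental group of a projective curve of genus at least $2$ in characteristic $p$. We prove that the commutator subgroup of $\Pi$ is a free profinite group if $p\geq 5$ and the Jacobian has bad reduction somewhere, in particular if the curve is generic. For every curve and every $p$, its maximal prosolvable quotient is free. As a consequence, if $p\geq5$ and the curve is not defined over $\Fbar$, then $\Pi$ has a free normal subgroup with virtually abelian quotient.
\end{abstract}
\maketitle

\section{Introduction}
Shafarevich's conjecture says that the commutator subgroup of the absolute Galois group of $\mathbb{Q}$ is a free profinite group. Iwasawa proved the prosolvable version \cite{Iwasawa}, and Uchida proved its analog for unramified extensions \cite{Uchida}. The same question can be asked about the \'etale fundamental group of a curve over an algebraically closed field $k$.

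In characteristic $0$ the answer is positive for all hyperbolic curves. The projective case is due to Zalesskii \cite{Zalesskii}, and it also follows from the diamond theorem of Bary-Soroker, Stevenson and Zalesskii \cite{BSZ}. For affine curves in characteristic $p$ the answer is positive by Kumar \cite{Kumar}; see \cite{PSZ,BK} for other subgroups. The proofs there produce covers by adding wild ramification at infinity, which is impossible on a projective curve. This paper treats the remaining case.

From now on $k$ has characteristic $p>0$, $X$ is a smooth connected projective curve of genus $g\geq 2$ over $k$, $\Pi=\pi_1(X)$, and $\Pi'$ is the closed commutator subgroup. We say that $X$ \textbf{degenerates} if at some valuation $k^\times\to\mathbb{R}$ the dual graph of the stable reduction of $X$ contains a cycle, or equivalently the Jacobian has bad reduction. The geometric generic curve of genus $g$ and all Mumford curves degenerate.

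\begin{theorem}\label{thm:free}
Assume that $p\geq 5$ and that $X$ degenerates. Then $\Pi'$ is a free profinite group of countable rank.
\end{theorem}

We know of no earlier example of a non-trivial free normal subgroup in the fundamental group of such a curve. Together with a theorem of Tamagawa, Theorem~\ref{thm:free} gives one for every non-constant curve.

\begin{corollary}\label{cor:nonconstant}
Assume that $p\geq5$ and that $X$ is not defined over $\Fbar$. Then the commutator subgroup of every sufficiently small open subgroup of $\Pi$ is a free profinite group of countable rank.
\end{corollary}

The analog of Uchida's theorem holds with no hypothesis on $X$ or $p$. Recall that a finite group is $p$-solvable if each of its composition factors has order $p$ or order prime to $p$.

\begin{theorem}\label{thm:solvable}
Every finite embedding problem for $\Pi'$ with $p$-solvable kernel is properly solvable. In particular, the maximal prosolvable quotient of $\Pi'$ is a free prosolvable group of countable rank.
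\end{theorem}

We do not decide whether $\Pi'$ itself is free when $p\leq3$ or when $X$ does not degenerate, for instance when $k=\Fbar$. In these cases only the embedding problems whose kernel is a power of a non-abelian simple group of order divisible by $p$ are left.

We follow the strategy of \cite{BSZ}: move an embedding problem to an open subgroup of very large index, solve it there because the genus is large, and restrict the solution. In characteristic $p$ large genus suffices only for kernels of order prime to $p$, since curves of any genus may have no $\ZZ/p\ZZ$-cover. For $p$-groups we use the following result in its place.

\begin{theorem}\label{thm:growth}
Let $\ell\neq p$ be a prime, let $\Pi\to\ZZ_\ell$ be an epimorphism, and let $\Pi_n$ be the preimage of $\ell^n\ZZ_\ell$. For every finite $\FF_p[\Pi]$-module $V\neq0$ there is a constant $c$ such that
\[
\dim H^1(\Pi_n,V)\geq \ell^n-c\qquad\text{for all } n.
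\]
\end{theorem}

For $V=\FF_p$ and the tower of all abelian covers, the growth of the $p$-rank is known through Raynaud's theta divisor \cite{Raynaud82,Tamagawa03}. That divisor need not exist for general $V$ \cite{Raynaud00}, so we argue differently. For the remaining simple kernels we glue several weak solutions along a cycle of the degenerate curve. Degenerations were used before to construct quotients of $\Pi$ \cite{Stevenson,Saidi}. The new difficulty is that the given cover may be wildly ramified along the cycle. This step uses the classification of finite simple groups.

We also obtain a diamond theorem.

\begin{theorem}\label{thm:diamond}
Let $M$ be the kernel of an epimorphism from an open subgroup of $\Pi$ onto $\ZZ_\ell$, where $\ell\neq p$. Let $N\leq M$, and let $K_1,K_2$ be normal subgroups of $M$, neither contained in $N$, whose intersection is contained in $N$. Then every finite split embedding problem for $N$ whose kernel is a $p$-group or has order prime to $p$ is properly solvable. If moreover $r^\infty$ divides $[\Pi:N]$ for every prime $r\neq p$, then Theorem~\ref{thm:solvable} holds with $N$ in place of $\Pi'$.
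\end{theorem}

Examples are given in Section~\ref{sec:examples}.

\section{Fundamental groups of curves}
Subgroups of profinite groups are closed and homomorphisms are continuous. A $p'$-group is a finite group of order prime to $p$. The following is due to Grothendieck \cite[Expos\'e X]{SGA1}.

\begin{fact}\label{fact:pi}
\begin{enumerate}
\item[(a)] The group $\Pi$ is finitely generated and does not change under extension of $k$. It maps onto $\ZZ_r^{2g}$ for every prime $r\neq p$. An open subgroup of index $n$ is the fundamental group of a curve of genus $n(g-1)+1$.
\item[(b)] There is an epimorphism $\Gamma\to\Pi$ from the profinite surface group of genus $g$. For every open $W\leq\Pi$, it induces an isomorphism between the maximal prime-to-$p$ quotients of $W$ and of its preimage.
\item[(c)] Given a finite quotient of $\Pi$, there are a curve $X_0$ of genus $g$ over $\Fbar$ and an epimorphism $\Pi\to\pi_1(X_0)$ through which this quotient and all prime-to-$p$ quotients factor.
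\end{enumerate}
\end{fact}

For (c), spread out the given cover and specialize at a closed point.

\begin{fact}\label{fact:proj}
We have $\cd_p\Pi\leq1$. If $r^\infty$ divides $[\Pi:N]$ for every prime $r\neq p$, then $N$ is projective. In particular, $\Pi'$ is projective.
\end{fact}

Indeed, for an open subgroup $\pi_1(Y)$ the group $H^2(\pi_1(Y),\FF_r)$ embeds in $H^2(Y,\FF_r)$. The latter vanishes for $r=p$. For $r\neq p$ it is killed by pulling back to any cover of degree divisible by $r$.

A \textbf{finite embedding problem} for $N$ is a pair of epimorphisms $\mu\colon N\to G$ and $E\to G$ with $E$ finite. Its \textbf{kernel} is $A=\ker(E\to G)$. A \textbf{weak solution} is a lift $N\to E$ of $\mu$, and a \textbf{proper solution} is a surjective lift. The problem is \textbf{split} if $E=A\rtimes G$.

\begin{definition}
A profinite group is \textbf{purely semi-free} if each of its finite split embedding problems whose kernel is a $p$-group or a $p'$-group is properly solvable.
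\end{definition}

\begin{lemma}\label{lem:large-genus}
Let $A$ be a $p'$-group and $G$ a finite group acting on it. If $g$ is large enough in terms of $|A\rtimes G|$, then every epimorphism $\mu\colon\Pi\to G$ lifts to an epimorphism $\Pi\to A\rtimes G$.
\end{lemma}

\begin{proof}
The corresponding statement for a profinite surface group $\Gamma$, and for any finite $A$, is \cite[Lemma~2.2]{BSZ}. So $\Gamma\to\Pi\to G$ lifts to an epimorphism $\psi\colon\Gamma\to A\rtimes G$. It maps the preimage of $\ker\mu$ into the $p'$-group $A$. By Fact~\ref{fact:pi}(b), $\psi$ factors through $\Pi$.
\end{proof}

\begin{lemma}\label{lem:devissage}
Let $N\leq\Pi$ be projective and purely semi-free. Then Theorem~\ref{thm:solvable} holds with $N$ in place of $\Pi'$.
\end{lemma}

\begin{proof}
By induction on the order of the kernel $A$, we may assume that $A$ is a minimal normal subgroup of $E$. Then $A$ is a $p$-group or a $p'$-group. Choose a weak solution, with image $H\leq E$. The split problem $A\rtimes H\to H$ has a proper solution. Composing it with the multiplication map $A\rtimes H\to E$ solves the given problem properly.

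The last assertion follows from Iwasawa's criterion \cite[Corollary~3.5.10]{RZ}: if $\mathcal C$ is the class of all finite groups or of all finite solvable groups, then a countably based pro-$\mathcal C$ group that properly solves all embedding problems in $\mathcal C$ is free pro-$\mathcal C$ of countable rank.
\end{proof}

\section{Towers}
In this section we prove Theorems~\ref{thm:growth} and~\ref{thm:solvable}.

\subsection{Frobenius on twisted bundles}
Let $J=\operatorname{Pic}^0_X$, let $F$ be the absolute Frobenius, and put $\calR_t=F^t_*\calO_X$. Fix a vector bundle $\calE\neq0$ of degree $0$ on $X$. For $L\in J(k)$, let $r_t(L)$ be the rank of the map
\[
H^1(X,\calE\otimes L)\to H^1(X,\calE\otimes\calR_t\otimes L)
\]
induced by $\calO_X\to\calR_t$. By the projection formula, this is the rank of the pull-back by $F^t$ on $H^1(X,\calE\otimes L)$. Clearly $r_{t+1}(L)\leq r_t(L)$.

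The proof of the next lemma uses the Fourier--Mukai transform of Frobenius, in the spirit of \cite{HP}.

\begin{lemma}\label{lem:positive}
Let $B\neq0$ be an abelian subvariety of $J$, and let $t\geq1$. Then $r_t$ is constant and positive on a dense open subset of $B$.
\end{lemma}

\begin{proof}
Let $\calP$ be the Poincar\'e bundle on $X\times B$, and consider the map
\[
u\colon R^1\pr_{2*}(\pr_1^*\calE\otimes\calP)\to R^1\pr_{2*}(\pr_1^*(\calE\otimes\calR_t)\otimes\calP).
\]
The fibers of $\pr_2$ are curves, so $u$ commutes with every base change. On a dense open set $\Omega\subseteq B$ both sheaves are locally free and $u$ has constant rank, equal to $r_t$. We have to show that $u|_\Omega\neq0$.

Let $\hat B$ be the dual of $B$. Let $a\colon X\to\hat B$ be the Albanese map followed by the dual of $B\subseteq J$. This dual is smooth and surjective, so non-zero invariant differentials on $\hat B$ pull back to non-zero differentials on $X$. Hence some function $f$ on $\hat B$, regular at the generic point of $a(X)$, satisfies $d(a^*f)\neq0$. Then $k(X)=k(X)^{p^t}(a^*f)$. It follows that the natural homomorphism of $\calO_X$-algebras
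\[
\calH:=a^*F^t_*\calO_{\hat B}\to\calR_t
\]
is surjective at the generic point of $X$.

After twisting the $k$-structure of its source, $F^t\colon\hat B\to\hat B$ is an isogeny $\phi$. Let $K\subseteq B$ be the kernel of the dual isogeny, a finite group scheme. By \cite[(3.4)]{Mukai}, for $L\in B(k)$ the bundle $\phi_*\phi^*L$ is the direct image of the restriction of the Poincar\'e bundle to $\hat B\times(L+K)$. Pulling back by $a$, we get
\[
\calH\otimes L\cong\pr_{1*}(\calP|_{X\times(L+K)}).
\]
Choose $L$ with $L+K\subseteq\Omega$. Then the restriction of $u$ to $L+K$ is the map induced on $H^1$ by the first arrow in
\[
\calE\otimes\calH\otimes L\to\calE\otimes\calR_t\otimes\calH\otimes L\to\calE\otimes\calR_t\otimes L,
\]
where the second arrow is multiplication. The composite has torsion cokernel, so it is surjective on $H^1$. Its target is $F^t_*F^{t*}(\calE\otimes L)$, whose Euler characteristic is $(1-g)\operatorname{rank}\calE<0$. So the target has non-zero $H^1$, and therefore $u|_{L+K}\neq0$.
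\end{proof}

\subsection{Torsion points}
The following is a case of a theorem of Boxall \cite{Boxall}. We include his argument.

\begin{lemma}\label{lem:boxall}
Let $B$ be an abelian variety over $\Fbar$, and let $C\cong\mathbb{Q}_\ell/\ZZ_\ell$ be a Zariski dense subgroup, where $\ell\neq p$. Then every proper closed subset of $B$ contains only finitely many points of $C$.
\end{lemma}

\begin{proof}
Otherwise there is an irreducible closed $Z\neq B$ of positive dimension in which $Z\cap C$ is dense. Let $H$ be the reduced stabilizer of $Z$. The image $\bar Z$ of $Z$ in $\bar B=B/H$ has trivial stabilizer, and its $\ell$-primary torsion points are dense.

Choose a finite field $\FF_q$ over which $\bar B$, $\bar Z$ and all points of $\bar B[\ell^2]$ are defined, and let $\sigma$ be its Frobenius. On the Tate module $\sigma\equiv1\pmod{\ell^2}$, so $\sigma^\ell-1$ is $\ell(\sigma-1)$ times an automorphism. The same holds for the powers of $\sigma$. Hence, if $x\in\bar Z$ is an $\ell$-primary torsion point outside $\bar B(\FF_q)$, then $y=\sigma^{\ell^e}x-x$ has order exactly $\ell$ for some $e\geq0$, and $x\in\bar Z\cap(\bar Z-y)$.

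These finitely many intersections are proper closed subsets of $\bar Z$. So $\bar Z$ is a point, and $Z$ is a coset of $H$. Then $H\cap C$ is infinite, hence equal to $C$, and $H=B$. This contradicts $Z\neq B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}
Inflation is injective on $H^1$, so by Fact~\ref{fact:pi}(c) we may assume that $k=\Fbar$. Regard $V$ as a local system and put $\calE=V\otimes_{\FF_p}\calO_X$. Then $F^*\calE\cong\calE$, so $\deg\calE=0$.

Let $X_n\to X$ be the cover corresponding to $\Pi_n$. By the Artin--Schreier sequence, $\dim H^1(\Pi_n,V)$ is the dimension of the largest subspace of $H^1(X_n,\calE)$ on which $F$ is bijective. By Kummer theory,
\[
H^1(X_n,\calE)=\bigoplus_{L\in C_n}H^1(X,\calE\otimes L),
\]
where $C_n\leq J(k)$ is cyclic of order $\ell^n$ and $C_n\leq C_{n+1}$. The map $F^t$ sends the summand of $L$ to that of $L^{p^t}$, with rank $r_t(L)$.

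Let $B$ be the Zariski closure of $C=\bigcup C_n$. It is a non-zero abelian subvariety, because $C$ is divisible. By Lemma~\ref{lem:positive}, the generic values of the $r_t$ on $B$ form a non-increasing sequence of positive integers. So there are $t,\rho\geq1$ with $r_t=r_{2t}=\rho$ on a dense open subset of $B$. By Lemma~\ref{lem:boxall}, this subset contains $C\smallsetminus C_m$ for some $m$.

For $n\geq m$, let $W$ be the sum of the summands with $L\in C_n\smallsetminus C_m$. Multiplication by $p$ permutes this set. So $W$ is $F$-stable, and both $F^tW$ and $F^{2t}W$ have dimension $\rho(\ell^n-\ell^m)$. Thus $F$ is bijective on $F^tW$, and we can take $c=\ell^m$. \qed

\subsection{Proof of Theorem~\ref{thm:solvable}}
We first solve embedding problems high up in a tower.

\begin{lemma}\label{lem:high}
Let $\Pi_n$ be as in Theorem~\ref{thm:growth}. Let $\mu\colon\Pi\to G$ be a homomorphism to a finite group with $\mu(\Pi_n)=G$ for all $n$. Let $G$ act on $A$, a $p$-group or a $p'$-group. Then for large $n$ the map $\mu|_{\Pi_n}$ lifts to an epimorphism $\Pi_n\to A\rtimes G$.
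\end{lemma}

\begin{proof}
For a $p'$-group use Lemma~\ref{lem:large-genus}. Let $A$ be a $p$-group and $V=A/\Phi(A)$. Since $\cd_p\Pi_n\leq1$, an epimorphism onto $V\rtimes G$ lifts to $A\rtimes G$. The lift is surjective because $\Phi(A)\leq\Phi(A\rtimes G)$. So we may assume that $A=V$.

Lifts of $\mu|_{\Pi_n}$ are given by cocycles $z\colon\Pi_n\to V$. If the lift is not surjective, then its image meets $V$ inside a maximal submodule $W$. In this case the class of $z$ in $H^1(\Pi_n,V/W)$ is inflated from $G$. The map $H^1(\Pi_n,V)\to H^1(\Pi_n,V/W)$ is surjective, again since $\cd_p\Pi_n\leq1$. So the proportion of such cocycles is at most
\[
\sum_W\frac{|H^1(G,V/W)|}{|H^1(\Pi_n,V/W)|},
\]
which tends to $0$ by Theorem~\ref{thm:growth}.
\end{proof}

To restrict the solutions we use the counting argument of \cite[Section~4.3]{BSZ}.

\begin{proposition}\label{prop:rank}
Let $N$ be normal in $\Pi$. Assume that $\Pi/N$ maps onto $\ZZ_\ell$ for some $\ell\neq p$, and that all open subgroups of $\Pi/N$ are generated by $d$ elements, for a fixed $d$. Then $N$ is purely semi-free.
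\end{proposition}

\begin{proof}
Let $(\mu\colon N\to G,\ A\rtimes G\to G)$ be given, with $A$ a $p$-group or a $p'$-group. The map $\mu$ extends to an open subgroup containing $N$, and we may replace $\Pi$ by this subgroup. Fix $m>(|A|!)^d$, and let $G$ act diagonally on $A^m$. Lemma~\ref{lem:high} gives an open subgroup $U\geq N$ and an epimorphism $U\to A^m\rtimes G$ lifting $\mu|_U$. Let $\psi_1,\ldots,\psi_m\colon U\to A\rtimes G$ be its coordinates.

The subgroups $L_i=N\ker\psi_i$ are normal in $U$, of index at most $|A|$. For $i\neq j$ we have $\ker\psi_i\ker\psi_j=\ker\mu|_U$, so $L_iL_j=U$. If all the $L_i$ were proper, they would therefore be distinct. But $U/N$ has at most $(|A|!)^d$ open normal subgroups of index at most $|A|$. Hence $L_i=U$ for some $i$, and $\psi_i|_N$ is a proper solution.
\end{proof}

The proposition applies to $N=\Pi'$. Theorem~\ref{thm:solvable} now follows from Fact~\ref{fact:proj} and Lemma~\ref{lem:devissage}. \qed

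\section{Degenerations}
In this section we prove Theorem~\ref{thm:free}. We assume that $X$ degenerates and write $N=\Pi'$.

\subsection{Trees}
Replace $k$ by the completion, at the given valuation, of a countable algebraically closed field of definition of $X$. The Berkovich curve $X^\an$ contains a circle. The value group is countable, so this circle contains a point $\xi$ of type $3$. Let $D\leq\Pi$ be a decomposition group of $\xi$, that is, the image of the absolute Galois group of the completed residue field $\mathcal H(\xi)$. We use the following standard facts; see \cite[Chapters 3--4]{Berkovich}, \cite{Saidi} and \cite{ABBR}.

\begin{fact}\label{fact:tree}
Let $Z\to X$ be a connected \'etale Galois cover with group $\Delta$.
\begin{enumerate}
\item[(a)] The space $Z^\an$ retracts equivariantly onto a finite graph $\calG$, on which $\Delta$ acts without inversions. The point $\xi$ is interior to an edge $\varepsilon$ that lies on a cycle of $\calG/\Delta$. The stabilizers of the edges above $\varepsilon$ are the conjugates of the image of $D$ in $\Delta$.
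\item[(b)] Let $\calT$ be the universal covering tree of $\calG$. Let $\Lambda$ be the group of pairs consisting of an element of $\Delta$ and a lift of it to $\calT$. Then $\Pi\to\Delta$ lifts to an epimorphism from $\Pi$ onto the profinite completion $\hat\Lambda$.
\item[(c)] The group $D\cap N$ is pro-$p$.
\end{enumerate}
\end{fact}

In (a) one takes for $\calG$ the subdivided skeleton of the stable model of $Z$. Part (b) holds because finite topological covers of $Z^\an$ are \'etale, hence algebraic.

For (c), note that $\mathcal H(\xi)$ has algebraically closed residue field and value group $|k^\times|\times\ZZ$. So its Galois group is an extension of $\prod_{r\neq p}\ZZ_r$ by a pro-$p$ group. Given $n$ prime to $p$, take $\mu_n$-covers of the components along the cycle, branched at the nodes of the cycle with residues $1$ and $-1$, and trivial covers of the other components. They glue to an admissible cover, which lifts to an \'etale $\mu_n$-cover of $X$ that is totally ramified at $\xi$. Thus the kernel of the map from the Galois group to $\Pi/N$ is pro-$p$.

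\subsection{Gluing weak solutions}

\begin{proposition}\label{prop:glue}
Let $\phi_0,\ldots,\phi_{m-1}\colon N\to E$ be weak solutions of a finite embedding problem with kernel $A$. Assume that
\begin{enumerate}
\item[(i)] they coincide on $D\cap N$, and
\item[(ii)] for every $x\in\Pi$, their restrictions to $xDx^{-1}\cap N$ are conjugate under $A$.
\end{enumerate}
Then there is a weak solution whose image contains all the groups $\phi_i(N)$.
\end{proposition}

\begin{proof}
Extend the $\phi_i$ to an open subgroup $U\geq N$ on which they are congruent modulo $A$. By compactness, after shrinking $U$, conditions (i) and (ii) hold with $U$ in place of $N$. Only finitely many $x$ have to be considered here, since (ii) depends only on the class of $x$ modulo an open normal subgroup of $\Pi$ killed by all the $\phi_i$.

Let $\Delta$ be the quotient of $\Pi$ by such a subgroup. The image of $N$ is $\Delta'=[\Delta,\Delta]$, and the $\phi_i$ induce homomorphisms $\Delta'\to E$. Let $\bar D$ be the image of $D$. These homomorphisms coincide on $\bar D\cap\Delta'$, and they are $A$-conjugate on the intersection of $\Delta'$ with any conjugate of $\bar D$. Take $\calT$, $\Lambda$ and $\varepsilon$ as in Fact~\ref{fact:tree}, and orient $\varepsilon$.

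Choose an edge $e_0$ of $\calT$ above $\varepsilon$, from $v_0$ to $v_1$, whose stabilizer maps onto $\bar D$. Define a height function $h$ on the vertices of $\calT$ as follows: $h(v_0)=0$, $h$ increases by $1$ along the edges above $\varepsilon$, and $h$ is constant along all other edges. Then $h(\lambda v)=h(v)+\theta(\lambda)$ for a homomorphism $\theta\colon\Lambda\to\ZZ$.

Lift the cycle through $\varepsilon$ to a path that starts with $e_0$. It ends at $\tau v_0$ for some $\tau\in\Lambda$ with $\theta(\tau)=1$. Its translates by the powers of $\tau$ form a path along which the height changes only at the edges $\tau^je_0$.

Let $b$ be a large multiple of $|\Delta|$. Give the vertex $v$ the color
\[
i(v)=\lfloor(h(v)-1)/b\rfloor\bmod m.
\]
Let $\Lambda_0$ be the group of all $\lambda\in\Lambda$ that map into $\Delta'$ and satisfy $mb\mid\theta(\lambda)$. It has finite index, contains $[\Lambda,\Lambda]$, and preserves colors. We view the $\phi_i$ as homomorphisms on $\Lambda_0$.

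We attach to each oriented edge $e$, from $v$ to $w$, an element $a_e\in A$ such that
\begin{equation}\label{eq:equiv}
a_{\bar e}=a_e^{-1},\qquad a_{\lambda e}=\phi_{i(v)}(\lambda)\,a_e\,\phi_{i(w)}(\lambda)^{-1}\quad(\lambda\in\Lambda_0).
\end{equation}
If $i(v)=i(w)$, put $a_e=1$. Every other edge lies above $\varepsilon$. For one such edge $e$ in each $\Lambda_0$-orbit, choose $a_e\in A$ that conjugates $\phi_{i(w)}$ to $\phi_{i(v)}$ on the stabilizer of $e$. Then extend by \eqref{eq:equiv}. The edges $\tau^{jb}e_0$ with $0<j<m$ lie in distinct orbits. Their stabilizers in $\Lambda_0$ map into $\bar D\cap\Delta'$, because $\tau^b$ is trivial in $\Delta$. So we may and do take $a_e=1$ for them.

Let $\gamma(v)$ be the ordered product of the $a_e$ along a path from $v_1$ to $v$, and put $\psi(\lambda)=\gamma(\lambda v_1)\phi_0(\lambda)$. By \eqref{eq:equiv},
\begin{equation}\label{eq:psi}
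\psi(\lambda)\gamma(v)=\gamma(\lambda v)\,\phi_{i(v)}(\lambda)
\end{equation}
for all vertices $v$ and all $\lambda\in\Lambda_0$. Taking $v\in\Lambda_0v_1$ shows that $\psi\colon\Lambda_0\to E$ is a homomorphism. It is congruent to $\phi_0$ modulo $A$. Moreover, $\gamma(\tau^jv_0)=1$ for $1\leq j\leq mb$.

Fix a finite set $R\subseteq[\Lambda,\Lambda]$ that maps onto $\Delta'$. Let $c$ bound $|h|$ on the paths from $v_0$ to the points of $Rv_0$. Neither depends on $b$, so we may assume that $b>2c+2$. Given $0\leq i<m$, put $j=ib+\lfloor b/2\rfloor$ and $v=\tau^jv_0$. For $\lambda\in\tau^jR\tau^{-j}$, the path from $v$ to $\lambda v$ has color $i$ throughout. Hence $\gamma(\lambda v)=\gamma(v)=1$, and $\psi(\lambda)=\phi_i(\lambda)$ by \eqref{eq:psi}. Since $\tau^jR\tau^{-j}$ maps onto $\Delta'$, we conclude that $\psi([\Lambda,\Lambda])\supseteq\phi_i(N)$.

Finally, the epimorphism $\Pi\to\hat\Lambda$ maps $N$ onto the closure of $[\Lambda,\Lambda]$. Composing it with $\psi$ gives the required weak solution.
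\end{proof}

\subsection{Simple groups}

\begin{lemma}\label{lem:simple}
Let $p\geq5$ and let $S$ be a non-abelian finite simple group. There is a subgroup $H\leq\Aut(S)$ with $SH=\Aut(S)$ that has the following property. For every $p$-subgroup $P\leq H$, the group $S$ is generated by the conjugates $B^c$, where $B$ runs over the $H$-invariant $p'$-subgroups of $S$ and $c$ runs over $C_S(P)$.
\end{lemma}

\begin{proof}
Assume first that $p\nmid|\Out(S)|$. Let $B\neq1$ be a Sylow subgroup of $S$ for a prime other than $p$. By the Frattini argument, its normalizer in $\Aut(S)$ maps onto $\Out(S)$. Let $H$ be a minimal subgroup of this normalizer that maps onto $\Out(S)$. Then $H\cap S\leq\Phi(H)$, so $p\nmid|H|$. Thus $P=1$, and the conjugates of $B$ generate $S$.

Now assume that $p$ divides $|\Out(S)|$. By the classification, $S$ is a group of Lie type in some characteristic $r$, generated by its root subgroups. We use its standard structure \cite[Sections 2.3--2.5]{GLS}. Let $H=\hat T\rtimes\Sigma$, where $\hat T$ is the group of diagonal automorphisms and $\Sigma$ is generated by the field and graph automorphisms. Then $SH=\Aut(S)$, and $H$ normalizes the Cartan subgroup $T=\hat T\cap S$ and the two opposite maximal unipotent subgroups. If $r\neq p$, these two subgroups are $p'$-groups that generate $S$, and we are done.

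Let $r=p$. Then $\hat T$ is a $p'$-group. We show that $S_0=\langle T^c: c\in C_S(P)\rangle$ equals $S$. After conjugating by an element of $\hat T$, we may assume that $P\leq\Sigma$. Since $p\geq5$, the group $P$ consists of field automorphisms.

Let $Y$ be a root subgroup. The quotient $Y/\Phi(Y)$ is the additive group of a finite field $\FF$ of characteristic $p$. The group $T$ acts on it through a subgroup of $\FF^\times$ of index at most $2$, or at most $3$ when $Y$ is non-abelian, which happens only for unitary groups. Such a subgroup is non-trivial and lies in no proper subfield. So the action is irreducible and non-trivial.

An element $y\in Y\smallsetminus\Phi(Y)$ with parameters in the prime field is fixed by $P$. Hence $[T,y]\subseteq S_0\cap Y$, and so $S_0\cap Y$ is a $T$-invariant subgroup not contained in $\Phi(Y)$. Therefore $Y\leq S_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}
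By Iwasawa's criterion, it suffices to solve properly every finite embedding problem for $N$ whose kernel $A$ is a minimal normal subgroup of $E$. If $A$ is abelian, we apply Theorem~\ref{thm:solvable}. So let $A=S^m$ with $S$ non-abelian simple, and take $H$ from Lemma~\ref{lem:simple}.

Let $E_0$ be the preimage of $H\wr\Sym(m)$ under $E\to\Aut(A)=\Aut(S)\wr\Sym(m)$. Then $AE_0=E$. Since $N$ is projective, there is a weak solution $\phi_0$ with image $G_0\leq E_0$. By Fact~\ref{fact:tree}(c), $Q=\phi_0(D\cap N)$ is a $p$-group.

Let $B$ be an $H$-invariant $p'$-subgroup of $S$. Then $G_0$ normalizes $B^m$. As $N$ is purely semi-free, $\phi_0$ lifts to an epimorphism $N\to B^m\rtimes G_0$. Multiplying out, we get a weak solution $\phi_B$ with image $B^mG_0$. By Sylow's theorem in $B^m\rtimes G_0$, the maps $\phi_B$ and $\phi_0$ are conjugate under $B^m$ on every pro-$p$ subgroup of $N$. This applies to all the groups $xDx^{-1}\cap N$. After conjugating $\phi_B$ by an element of $B^m$, we may assume that $\phi_B=\phi_0$ on $D\cap N$.

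It follows that the conjugates of the maps $\phi_B$ by the elements of $C_A(Q)$ satisfy the hypotheses of Proposition~\ref{prop:glue}. So there is a weak solution $\psi$ whose image contains $(B^m)^c$ for all $B$ and all $c\in C_A(Q)$.

Fix a factor $S$ of $A$. Its normalizer in $Q$ induces on it a $p$-subgroup $P\leq H$. Every element of $C_S(P)$ is the component in $S$ of an element of $C_A(Q)$, namely of the product of its distinct $Q$-conjugates. By Lemma~\ref{lem:simple}, $\psi(N)$ contains this factor. Hence $\psi(N)\geq A$, and $\psi$ is proper. \qed

\section{Applications}
\subsection{Proof of Corollary~\ref{cor:nonconstant}}
Spread $X$ out to a smooth family over an integral $\FF_p$-scheme of finite type. Choose a discrete valuation centered at a closed point, and extend it to a real valuation of $k$. The reduction $X_0$ is smooth and defined over $\Fbar$, while $X$ is not defined over $\Fbar$. Tamagawa's theorem \cite{Tamagawa04} says that in this situation the specialization map $\Pi\to\pi_1(X_0)$ is not injective. So some \'etale Galois cover $Y\to X$ does not come from $X_0$.

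The stable reduction of $Y$ is singular. Otherwise the Galois group would act faithfully on the smooth reduction, and the reduced cover would be \'etale by the Riemann--Hurwitz formula.

If the dual graph of this reduction is a tree, then it has two leaves, both of positive genus. An \'etale double cover of the reduction that is connected over both leaves has a cycle in its dual graph, and it lifts to a cover of $Y$. In either case some \'etale cover $Y_1$ of $X$ degenerates. The Jacobian of $Y_1$ is an isogeny factor of the Jacobian of any cover of $Y_1$, so all these covers degenerate. Now apply Theorem~\ref{thm:free}. \qed

\subsection{Proof of Theorem~\ref{thm:diamond}}
By Proposition~\ref{prop:rank}, $M$ is purely semi-free. So are its open subgroups, which are kernels of the same kind. We may therefore assume that $[M:N]=\infty$.

We may also assume that $[K_1N:N]\geq3$. Indeed, if $[K_1N:N]=2$, choose an open normal subgroup $K_3$ of $M$ with $K_3\cap K_1N\leq N$, and replace $(K_1,K_2)$ by $(K_3,K_1)$. The rest is Haran--Shapiro induction, as in \cite{Haran} and \cite[Section~3]{BSZ}.

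Let $(\mu\colon N\to G_1,\ A\rtimes G_1\to G_1)$ be given, with $A$ a $p$-group or a $p'$-group. Take a small open normal subgroup $L$ of $M$ with $L\cap N\leq\ker\mu$, and put $G=M/L$ and $G_0=NL/L$. If $L$ is small enough, then the image of $K_2$ is not contained in $G_0$, and the image of $K_1$ meets at least three right cosets of $G_0$. So there are $k_i\in K_i$ whose images $\sigma_i\in G$ satisfy
\[
\sigma_1,\ \sigma_2,\ \sigma_1\sigma_2\notin G_0.
\]

The group $G_0$ acts on $A$ through $G_1$. Let $I$ be the group of functions $f\colon G\to A$ with $f(\sigma\tau)=f(\sigma)^\tau$ for all $\tau\in G_0$. Let $G$ act on $I$ by $f^\sigma(\sigma')=f(\sigma\sigma')$. As $I$ is a direct power of $A$, the map $M\to G$ lifts to an epimorphism $\psi\colon M\to I\rtimes G$. Evaluation at $1$ defines a homomorphism $I\rtimes G_0\to A\rtimes G_1$. Its composite with $\psi|_N$ is a weak solution.

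Let $a\in A$. Choose $x\in L$ such that $f=\psi(x)$ is supported on $G_0$ and $f(1)=a$. With the convention $[x,y]=x^{-1}y^{-1}xy$, the function $u=\psi([x,k_1])$ is supported on $G_0\cup\sigma_1^{-1}G_0$, and $u(1)=a^{-1}$. Its conjugate by $\psi(k_2)$ is supported on $\sigma_2^{-1}G_0\cup(\sigma_1\sigma_2)^{-1}G_0$, which misses $G_0$. So $\psi([[x,k_1],k_2])$ takes the value $a$ at $1$.

But $[[x,k_1],k_2]$ lies in $K_1\cap K_2\cap L\leq N\cap L$. Hence the weak solution is proper. The last assertion follows from Fact~\ref{fact:proj} and Lemma~\ref{lem:devissage}. \qed

\subsection{Some examples}\label{sec:examples}
Here $X$ and $p$ are arbitrary.

\begin{examples}
\begin{enumerate}
\item Let $N$ be a proper open subgroup of a normal subgroup $K_1\leq\Pi'$ of $\Pi$. Then the maximal prosolvable quotient of $N$ is free. If $N$ is open in $\Pi'$, then it has infinite index in $M=\ker(\Pi\to\ZZ_\ell)$, and the same is true for any other $N$ of this form. So Theorem~\ref{thm:diamond} applies, with $K_2$ an open normal subgroup of $M$ such that $K_1\cap K_2\leq N$.
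\item The same holds for every term $\Pi^{(n)}$, $n\geq1$, of the derived series. By induction $\Pi^{(n)}$ maps onto $\ZZ/6\ZZ$. So $\Pi^{(n)}/\Pi^{(n+1)}$ is the direct product of its pro-$2$ part and its odd part, both non-trivial. Take their preimages as $K_1$ and $K_2$.
\item In any \'etale $\ZZ_\ell$-tower $X_n\to X$ with $\ell\neq p$, every finite solvable group $G$ is the Galois group of an \'etale cover of some $X_n$. Indeed, if $G\neq1$, then some normal subgroup $A$ of prime power order is not contained in $\Phi(G)$. So $G$ is a quotient of $A\rtimes H$ for a proper subgroup $H$. Now use induction and Proposition~\ref{prop:rank}.
\end{enumerate}
\end{examples}

\begin{remark}
The condition $\ell\neq p$ cannot be dropped from Theorem~\ref{thm:growth} or Proposition~\ref{prop:rank}. If $X$ has $p$-rank $1$, then the maximal pro-$p$ quotient of $\Pi$ is $\ZZ_p$, and its kernel has no quotient of order $p$. In characteristic $0$, by contrast, the kernel of every epimorphism onto $\ZZ_p$ is semi-free \cite[Section~4.3]{BSZ}.
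\end{remark}

\begin{thebibliography}{99}
\bibitem{ABBR} O. Amini, M. Baker, E. Brugall\'e and J. Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. \textbf{2} (2015).
\bibitem{BK} L. Bary-Soroker and M. Kumar, \emph{Subgroup structure of fundamental groups in positive characteristic}, Comm. Algebra \textbf{41} (2013).
\bibitem{BSZ} L. Bary-Soroker, K. F. Stevenson and P. Zalesskii, \emph{Subgroups of profinite surface groups}, Math. Res. Lett. \textbf{18} (2011).
\bibitem{Berkovich} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem{Boxall} J. Boxall, \emph{Autour d'un probl\`eme de Coleman}, C. R. Acad. Sci. Paris \textbf{315} (1992).
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
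\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem{HP} C. D. Hacon and Zs. Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the characterization of ordinary abelian varieties}, Amer. J. Math. \textbf{138} (2016).
\bibitem{Haran} D. Haran, \emph{Free subgroups of free profinite groups}, J. Group Theory \textbf{2} (1999).
\bibitem{Iwasawa} K. Iwasawa, \emph{On solvable extensions of algebraic number fields}, Ann. of Math. \textbf{58} (1953).
\bibitem{Kumar} M. Kumar, \emph{Fundamental group in nonzero characteristic}, J. Algebra \textbf{319} (2008).
\bibitem{Mukai} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).
\bibitem{PSZ} A. Pacheco, K. F. Stevenson and P. Zalesskii, \emph{Normal subgroups of the algebraic fundamental group of affine curves in positive characteristic}, Math. Ann. \textbf{343} (2009).
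\bibitem{Raynaud82} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982).
\bibitem{Raynaud00} M. Raynaud, \emph{Rev\^etements des courbes en caract\'eristique $p>0$ et ordinarit\'e}, Compositio Math. \textbf{123} (2000).
\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.
\bibitem{Saidi} M. Sa\"{\i}di, \emph{Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes}, Compositio Math. \textbf{107} (1997).
\bibitem{Stevenson} K. F. Stevenson, \emph{Galois groups of unramified covers of projective curves in characteristic $p$}, J. Algebra \textbf{182} (1996).
\bibitem{Tamagawa03} A. Tamagawa, \emph{On the tame fundamental groups of curves over algebraically closed fields of characteristic $>0$}, in: Galois groups and fundamental groups, MSRI Publ. 41, 2003.
\bibitem{Tamagawa04} A. Tamagawa, \emph{Finiteness of isomorphism classes of curves in positive characteristic with prescribed fundamental groups}, J. Algebraic Geom. \textbf{13} (2004).
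\bibitem{Uchida} K. Uchida, \emph{Galois groups of unramified solvable extensions}, T\^ohoku Math. J. \textbf{34} (1982).
\bibitem{Zalesskii} P. Zalesskii, \emph{Profinite surface groups and the congruence kernel of arithmetic lattices in $\mathrm{SL}_2(\mathbb{R})$}, Israel J. Math. \textbf{146} (2005).
\end{thebibliography}

\end{document}
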